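\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A sharp royal road theorem]{A sharp royal road theorem and higher order noncommutative L\"owner theory}
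\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The royal road theorem of Pascoe and Tully-Doyle asserts that the free functions in a sovereign class are real analytic. We replace it by a sharp theorem about a single function. If a free function continues to the disk along every positive segment in a real ball of radius $r$ in $d$ noncommuting variables, then it continues to the complex ball of radius $r\sin(\pi/8)$, and this constant is optimal. No boundedness, measurability, convolution or control hypothesis is needed. Over any operator system, we then characterize real analyticity uniformly in the matrix size by a qualitative condition in one scalar variable. As applications, we prove noncommutative L\"owner and Kraus theorems of every order, and show that bounded separately matrix convex functions are jointly analytic.
\end{abstract}

\maketitle
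\tableofcontents

\section{Introduction}

How much must be known about a one variable analyticity theorem before it can be lifted to several noncommuting variables? The royal road theorem of Pascoe and Tully-Doyle \cite{PTD} asks for a good deal. The functions must continue to a disk along positive segments, they must form a class closed under several operations, and their Taylor coefficients must be governed by a control function, which in practice is read off from an integral representation. We show that, for bounded functions, the bare statement of the one variable theorem is enough. When the disks are known, we find the optimal size of the continuation that they force.

The closest earlier results are \cite[Theorem 3.4]{PTD} and its commutative counterpart \cite{PTDregal}, which keeps the convolution and control axioms. Both rest on the wedge-of-the-edge estimates of \cite{Pwedge} and give an unspecified radius of continuation. The theorem of \cite{PTD} is also the analytic input to the recent extension theorems of \cite{Pkoan}. (For noncommutative L\"owner and Kraus theorems by other methods, see \cite{HMV, Palfia1, Palfia2, Popsys, PTDpick}. Partially convex rational functions are treated in \cite{JKMMP}. For functions defined from the start on complex domains, local boundedness already implies analyticity \cite{KVV}.)

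Our main tool is classical: the cross theorem of Bernstein and Siciak \cite{Bernstein, Siciak, JP}, which takes the place of mollification. It yields analyticity in finitely many variables at once. The work here is to obtain from it optimal constants, free of the dimension, and to decide when the continuation is bounded over all matrix sizes.

\subsection{The classical theorems}

A function on $(-1,1)$ is \dfn{matrix monotone} or \dfn{matrix convex} if it is monotone or convex on Hermitian matrices of every size. L\"owner \cite{Lowner} and Kraus \cite{Kraus} showed that these conditions force analyticity. They are the first two members of a hierarchy. A function $g:(-1,1)\to\R$ is \dfn{matrix $k$-tone} if the $k$-th divided differences of $t\mapsto g((1-t)A+tB)$ on $[0,1]$ are positive semidefinite for all Hermitian matrices $A\le B$ with spectrum in $(-1,1)$.

\begin{theorem}[Franz, Hiai, Ricard {\cite[Sections 1--3]{FHR}}]\label{fhr}
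A matrix $k$-tone function on $(-1,1)$ is the sum of a polynomial and $t^{k-1}$ times a matrix monotone function. In particular, it continues analytically to $\C\setminus((-\infty,-1]\cup[1,\infty))$.
\end{theorem}

On this doubly slit plane, put
\[
\omega(z)=\left|\arg\frac{1+z}{1-z}\right|.
\]
For $0<\theta\le\pi$, the \dfn{lens} of angle $\theta$ is $L_\theta=\{\omega<\theta\}$. Thus $L_{\pi/2}$ is the unit disk $\D$, and $L_\pi$ is the whole doubly slit plane.

\subsection{Free noncommutative function theory}

We follow the notation of \cite{PTD}. Let $R$ be a real operator system, that is, a unital real space of self-adjoint elements of a $C^*$-algebra. Put $\M(R)_n=M_n(\C)\otimes_\R R$, and let $\SA(R)_n$ be its self-adjoint part. The unions over all levels $n$ are $\M(R)$ and $\SA(R)$. The case of $d$ noncommuting variables is $R=\R^d$, with the maximum norm. Throughout, $R_1$ and $R_2$ are real operator systems and $R_2$ is closed.

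A \dfn{free domain} is a set $G\subseteq\SA(R_1)$ which is open at each level and closed under direct sums and unitary conjugation. A \dfn{free function} $f:G\to\M(R_2)$ is a level preserving map which respects these two operations. We do not assume that it respects similarities. For $X\in\SA(R_1)_n$, the \dfn{complex ball} and \dfn{real ball} about $X$ are
\[
B_\C(X,r)=\bigcup_m\{Z\in\M(R_1)_{mn}:\norm{Z-X^{\oplus m}}<r\}
\]
and $B_\R(X,r)=B_\C(X,r)\cap\SA(R_1)$.

A function on an open subset of $\M(R_1)$ is \dfn{analytic at each level} if it is holomorphic on every finite dimensional complex subspace of every level. We say $f$ is \dfn{real analytic at $X$} if, for some $\delta>0$, it extends from $B_\R(X,\delta)\subseteq G$ to a \emph{bounded} function on $B_\C(X,\delta)$ which is analytic at each level. By the Cauchy estimates, this says that the homogeneous expansion at $X$ converges uniformly on a complex ball, which is the notion used in \cite{PTD}.

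A \dfn{slice} of $f$ in a set $U\subseteq G$ is a function
\[
t\mapsto f(X+tH),\qquad -1<t<1,
\]
where $H\ge0$ and $X+tH\in U$ for all $t\in[-1,1]$. A \dfn{scalar slice} is the composition of a slice at some level $n$ with a state on $\M(R_2)_n$. The ``one-variable knowledge'' axiom of \cite{PTD} says that every slice continues to $\D$.

\subsection{The sharp royal road theorem}

For an open set $U\subseteq\SA(R_1)_n$, let $\Omega_\theta(U)$ be the set of points $X+i\tau(H-K)$ such that
\begin{equation}\label{omega}
\begin{gathered}
H,K\ge0,\qquad 0<\tau<\tan(\theta/4),\\
X+sH+tK\in U\quad\text{for all }s,t\in[-1,1].
\end{gathered}
\end{equation}
Put $\Omega_\theta(G)=\bigcup_n\Omega_\theta(G_n)$. Our first theorem uses one-variable knowledge and nothing else.

\begin{theorem}[The sharp royal road theorem]\label{main}
Let $f:G\to\M(R_2)$ be a free function, every slice of which continues analytically to $L_\theta$. Then $f$ extends to a function on $\Omega_\theta(G)$ which is analytic at each level and respects direct sums and similarities. If the continued slices are bounded by $M$, so is the extension. If $B_\R(X_0,r)\subseteq G$, then $\Omega_\theta(G)$ contains:
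\begin{enumerate}[\rm(1)]
\item every $X_0^{\oplus m}+X+iY$ with $X,Y$ self-adjoint and
\[
\norm{X}+\frac{\norm{Y}}{\tan(\theta/4)}<r;
\]
\item the ball $B_\C(X_0,r\sin(\theta/4))$, when $R_1$ is the self-adjoint part of a unital $C^*$-algebra, for example $\R^d$.
\end{enumerate}
For every $\theta$, the constants $\tan(\theta/4)$ and $\sin(\theta/4)$ are optimal: with any larger constant, there is such a function over $R_1=\R^4$, $R_2=\R$ with no analytic extension to the corresponding set.
\end{theorem}

For the disk, the constants are $\sqrt2-1$ and $\sin(\pi/8)$. Over a general operator system, (1) contains the ball of radius $r\kappa/(1+\kappa)$, where $\kappa=\tan(\theta/4)$. We do not know the largest ball in that generality.

The extension in Theorem \ref{main} can be unbounded on every complex ball about a point, even if $f$ is bounded on every real ball (Proposition \ref{nocontrol}). The second theorem says exactly when this does not happen.

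\begin{theorem}[The one variable criterion]\label{criterion}
Let $f:G\to\M(R_2)$ be a free function and let $X\in G$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The function $f$ is real analytic at $X$.
\item On some ball $B_\R(X,r)\subseteq G$, the function $f$ is bounded and every countable convex combination of its scalar slices is real analytic at $t=0$.
\item There are $r,\theta,C>0$ such that $B_\R(X,r)\subseteq G$, every slice in this ball continues to $L_\theta$, and
\[
\norm{\frac1{j!}\frac{d^j}{dt^j}f(X^{\oplus m}+tH)\Big|_{t=0}}\le C^{j+1}
\]
for all $j$, all $m$ and all positive contractions $H$.
\end{enumerate}
\end{theorem}

Functions in a sovereign class satisfy (c), so this contains the theorem of \cite{PTD} (Corollary \ref{sovereign}). Condition (b) involves no radius of convergence and no estimate on derivatives. For functions defined on operators as well as matrices, analyticity along each positive line suffices by itself (Corollary \ref{hartogs}).

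\subsection{Structure of the paper}

Section \ref{sec:prelude} collects the tools from complex analysis. Section \ref{sec:auto} proves Theorems \ref{main} and \ref{criterion} and gives the two examples which show that they are sharp. In Section \ref{sec:real}, we realize $k$-tone free functions for every $k$. Section \ref{sec:cont} derives their global continuations and treats functions which are monotone or convex in each variable separately.

\section{Prelude: the cross theorem and uniformity}\label{sec:prelude}

The cross theorem \cite{Siciak}, \cite[Theorem 5.4.1]{JP} reads as follows. Let $A_j$ be a locally regular subset of a domain $D_j\subseteq\C$, with relative extremal function $h_j$. Then every separately holomorphic function on
\[
\bigcup_j A_1\times\dots\times D_j\times\dots\times A_N
\]
extends holomorphically to $\{\sum h_j(z_j)<1\}$, with the same supremum. No joint continuity or boundedness is assumed. We need one case of this, with vector values.

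\begin{theorem}[The cross theorem for lenses]\label{cross}
Let $\EE$ be a complex Banach space, let $N\ge1$, and let $F:(-1,1)^N\to\EE$. Suppose that for every $\lambda\in\EE^*$, the function $\lambda\circ F$ continues to $L_\theta$ in each variable when the others are fixed in $(-1,1)$. Then $F$ extends to a holomorphic $\EE$-valued function on
\[
W_\theta=\Big\{z\in L_\theta^N:\sum_j\omega(z_j)<\theta\Big\}.
\]
If the one variable continuations are bounded by $M\norm\lambda$, the extension is bounded by $M$.
\end{theorem}

\begin{proof}
The map $z\mapsto\log\frac{1+z}{1-z}$ takes $L_\theta$ onto the strip $|\im w|<\theta$ and $(-1,1)$ onto $\R$. So the relative extremal function of $(-1,1)$ in $L_\theta$ is $\omega/\theta$. Moreover, $W_\theta$ corresponds to a convex tube and is therefore connected. Thus each $\lambda\circ F$ has a unique holomorphic extension $F_\lambda$ to $W_\theta$, with the stated bound.

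The linear map $\lambda\mapsto F_\lambda$ from $\EE^*$ to $\mathcal O(W_\theta)$ has closed graph, since $F_\lambda$ is determined by its values on the real cube. Hence it is continuous. It therefore defines a locally bounded, weak-$*$ holomorphic, and hence holomorphic map $W_\theta\to\EE^{**}$. The image of this map in $\EE^{**}/\EE$ vanishes on the cube, and so vanishes identically.
\end{proof}

The next lemma is a category argument of Banach--Steinhaus type. It produces the estimates that a control function would otherwise have to supply.

\begin{lemma}\label{uniform}
Let $\FF$ be a uniformly bounded family of complex functions on $(-1,1)$, which contains $t\mapsto g(x+(1-|x|)t)$ whenever $g\in\FF$ and $-1<x<1$. Suppose that every countable convex combination of members of $\FF$ is real analytic at $0$. Then there are $\theta,M>0$ such that every $g\in\FF$ continues to $L_\theta$ and is bounded there by $M$.
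\end{lemma}

\begin{proof}
For $c\in\ell^1(\FF)$, put $g_c=\sum_{g}c(g)g$. This is a linear combination of at most four countable convex combinations, so it is real analytic at $0$. Let $Q_N$ be the set of $c$ for which $g_c$ extends from $(-1/N,1/N)$ to a holomorphic function on $|z|<1/N$ bounded by $N$. These sets cover $\ell^1(\FF)$. They are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem, one of them contains a ball about $0$. So there are $\eta\in(0,1]$ and $M$ such that every $g\in\FF$ continues to $|z|<\eta$ with bound $M$.

By the invariance of $\FF$, each $g$ continues to every disk $|z-x|<\eta(1-|x|)$, $-1<x<1$, with the same bound. The disks have real centers, so the continuations agree on overlaps. Let $\theta=\arctan\eta$. If $z=x+iy\in L_\theta$, then $2|y|/(1-|z|^2)=\tan\omega(z)<\eta$. Hence $|y|<\eta(1-x^2)/2\le\eta(1-|x|)$, so the disks cover $L_\theta$.
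\end{proof}

We also use an explicit form of \cite[Lemma 2.2]{PTD}.

\begin{lemma}\label{homog}
Let $h:\M(R)_n\to\EE$ be a homogeneous polynomial of degree $j$ on each finite dimensional subspace. If $h$ is bounded by $1$ on positive contractions, then $\norm{h(Z)}\le12^j\norm Z^j$.
\end{lemma}

\begin{proof}
Let $Y$ be a self-adjoint contraction. The polynomial $p(s)=h(\frac12+\frac s3(Y-\frac12))$ is bounded by $1$ on $[-1,1]$. Chebyshev's inequality for polynomials, applied after composing with functionals, gives $\norm{h(Y)}=\norm{p(3)}\le(3+\sqrt8)^j\le6^j$. For any contraction $Z$, the coefficient of $e^{ijs}$ in the trigonometric polynomial $h(\re(e^{is}Z))$ is $2^{-j}h(Z)$. Thus $\norm{h(Z)}\le12^j$.
\end{proof}

\section{Automatic analyticity from slices}\label{sec:auto}

\subsection{Continuation}

We first work at a single level. Here $f$ need not be free.

\begin{lemma}\label{level}
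Let $U\subseteq\SA(R_1)_n$ be open, and let $f:U\to\EE$ be a function whose slices all continue to $L_\theta$. Then $\Omega_\theta(U)$ is open, and $f$ extends to a function $\tilde f$ on $\Omega_\theta(U)$ which is holomorphic on finite dimensional subspaces. The value $\tilde f(X+iY)$ is obtained by continuing the germ of $t\mapsto f(X+tY)$ at $0$ along the segment $[0,i]$. Any common bound for the continued slices is a bound for $\tilde f$.
\end{lemma}

\begin{proof}
Let $Z=X+i\tau(H-K)$ be as in \eqref{omega}. By compactness, there is $\ep>0$ such that $U$ contains all self-adjoint points within $4\ep$ of the parallelogram $\{X+sH+tK\}$. If $X',Y'$ are self-adjoint of norm less than $\ep$, then
\[
Z+X'+i\tau Y'=(X+X')+i\tau\big((H+\ep+Y')-(K+\ep)\big)
\]
is again of the form \eqref{omega}. So $\Omega_\theta(U)$ is open.

Let $V\subseteq\SA(R_1)_n$ be any finite dimensional real subspace containing $1,X,H,K$. Since $1\in V$, it has a basis of positive elements $E_1,\dots,E_N$, which we scale so that $\sum\norm{E_j}<\ep$. Define an affine surjection $\Psi:\C^{N+2}\to V+iV$ by
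\[
\Psi(s,t,u)=X+sH+tK+\sum u_jE_j.
\]
On $(-1,1)^{N+2}$, the function $F=f\circ\Psi$ is a slice of $f$ in each variable separately. By Theorem \ref{cross}, it extends to $W_\theta$. If $v$ is a real vector in the kernel of the linear part of $\Psi$, then $\partial_vF$ vanishes on the cube, and hence on $W_\theta$. Such vectors span the complex kernel.

We have $\omega(\pm i\tau)=2\arctan\tau<\theta/2$. So $W_\theta$ contains the segment $\{(i\sigma,-i\sigma,0):|\sigma|\le\tau\}$, together with the set $D$ of points within some small Euclidean distance of it. Since $D$ is convex, $F$ is constant on the fibers of $\Psi|_D$. Thus $F=g\circ\Psi$ on $D$, where $g$ is holomorphic on $\Psi(D)$.

The set $\Psi(D)$ is a convex neighborhood of $Z$ in $V+iV$ which is closed under adjoints. Each of its self-adjoint points is the image of a real point of $D$, so $g=f$ at such points. Consequently, for every $X'+iY'\in\Psi(D)$, the function $z\mapsto g(X'+zY')$ continues the germ of $f(X'+tY')$ along $[0,i]$. This shows that the prescription for $\tilde f$ makes sense and that $\tilde f=g$ near $Z$ in $V+iV$. As $V$ may be chosen to contain any given finite set, $\tilde f$ is holomorphic on finite dimensional subspaces. The bound comes from Theorem \ref{cross}.
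\end{proof}

\begin{lemma}\label{free}
Under the hypotheses of Theorem \ref{main}, the set $\Omega_\theta(G)$ is closed under direct sums and unitary conjugation, and $\tilde f$ respects both. If $Z,W\in\Omega_\theta(G)$ and $ZS=SW$ for a scalar matrix $S$, then $\tilde f(Z)S=S\tilde f(W)$.
\end{lemma}

\begin{proof}
Any two points can be written in the form \eqref{omega} with the same $\tau$, by shrinking $H$ and $K$ for one of them. This gives closure under direct sums, and unitary invariance is clear. The description of $\tilde f$ in Lemma \ref{level} shows that it respects both operations.

The rest is a standard argument. For a skew-Hermitian scalar matrix $T$, differentiating $\tilde f(e^{sT}Ze^{-sT})=e^{sT}\tilde f(Z)e^{-sT}$ at $s=0$ gives
\[
D\tilde f(Z)[TZ-ZT]=T\tilde f(Z)-\tilde f(Z)T.
\]
Both sides are complex linear in $T$, so this holds for every $T$. Hence a scalar matrix which commutes with $Z$ commutes with $\tilde f(Z)$. Apply this to $Z\oplus W$ and $T=\left[\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right]$.
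\end{proof}

\begin{lemma}\label{balls}
The set $\Omega_\theta(B_\R(X_0,r))$, formed level by level, contains the sets described in {\rm(1)} and {\rm(2)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Work at one level and translate the center to $0$. For (1), choose $\tau<\tan(\theta/4)$ with $\norm X+\norm Y/\tau<r$, and put
\[
H=\frac{\norm Y+Y}{2\tau},\qquad K=\frac{\norm Y-Y}{2\tau}.
\]
Then $\tau(H-K)=Y$, and $\norm{sH+tK}\le\norm{H+K}=\norm Y/\tau$ for $s,t\in[-1,1]$.

For (2), choose $0<\psi<\theta/4$ and $0<r'<r$ with $\norm Z\le r'\sin\psi$. By the Halmos dilation, $Z/(r'\sin\psi)$ is the upper left corner of a unitary $a+ib$ in the $2\times2$ matrices over the $C^*$-algebra in which $Z$ lies. Here $a,b$ are commuting self-adjoint elements with $a^2+b^2=1$. Let $b_\pm$ be the positive and negative parts of $b$. Let $H$ and $K$ be the corners of $(r'\cos\psi)b_+$ and $(r'\cos\psi)b_-$, and let $\tau=\tan\psi$. Then $\tau(H-K)=\im Z$, and
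\[
\norm{\re Z+sH+tK}\le r'\big\Vert\,|a|\sin\psi+|b|\cos\psi\,\big\Vert\le r'
\]
for $s,t\in[-1,1]$.
\end{proof}

These three lemmas prove all of Theorem \ref{main} except the optimality of the constants. The next proposition supplies this, even among bounded functions.

\begin{proposition}\label{sharp}
Let $0<\theta\le\pi$ and $\theta<\theta'<2\pi$. On $B_\R(0,1)\subseteq\SA(\R^4)$, define
\begin{gather*}
\ell(X)=\log(1+X_1)-\log(1-X_2)-\log(1+X_3)+\log(1-X_4),\\
f(X)=(\theta'^2+\ell(X)^2)^{-1}.
\end{gather*}
Every slice of $f$ continues to $L_\theta$, with bound $(\theta'-\theta)^{-2}$. At level one, $f$ has a pole at a point of norm $\sin(\theta'/4)$, and at a purely imaginary point of norm $\tan(\theta'/4)$.
\end{proposition}

\begin{proof}
We recall a classical fact. If the numerical range of a matrix $T$ lies in $\{w\ne0:0\le\arg w\le\alpha\}$, where $\alpha<\pi$, then $0\le\im\log T\le\alpha$. The lower bound follows from
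\[
\log T=\int_0^\infty\big((1+s)^{-1}-(T+s)^{-1}\big)\,ds,
\]
and the upper bound is the lower bound for $(e^{-i\alpha}T)^*$.

Consider a slice, and put $Z=X+zH$ with $z\in L_\theta$ and $\im z>0$. Let $\alpha=\arg(1+z)$ and $\beta=-\arg(1-z)$, so that $\alpha+\beta=\omega(z)$. In the decompositions
\begin{align*}
1+Z_j&=(1+X_j-H_j)+(1+z)H_j,\\
1-Z_j&=(1-X_j-H_j)+(1-z)H_j,
\end{align*}
the first summands are positive definite. Hence
\[
0\le\im\log(1+Z_j)\le\alpha,\qquad 0\le-\im\log(1-Z_j)\le\beta.
\]
So $\im\ell(Z)$ is a difference of two matrices lying between $0$ and $\omega(z)$, and $\norm{\im\ell(Z)}<\theta$. Taking adjoints gives the same for $\im z<0$. Therefore $\ell(Z)\pm i\theta'$ are invertible, with inverses of norm at most $(\theta'-\theta)^{-1}$. This proves the first claim.

At level one, $\ell$ is holomorphic on $\{|\re z_j|<1\}$, and
\[
\ell(z,-\bar z,\bar z,-z)=4i\arg(1+z).
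\]
Put $\psi=\theta'/4$. We have $\arg(1+z)=\psi$ both for $z=i\tan\psi$ and for $z=ie^{i\psi}\sin\psi$. At the corresponding points, $\theta'^2+\ell^2=0$. The identity $(\theta'^2+\ell^2)f=1$ persists under continuation, so $f$ cannot continue to any convex open neighborhood of $0$ in $\{|\re z_j|<1\}$ containing either point.
\end{proof}

Taking $\theta'$ close to $\theta$ completes the proof of Theorem \ref{main}.

\subsection{Uniformity in the matrix size}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that (a) holds, with bound $M$ on $B_\C(X,\delta)$. A slice in $B_\R(X,\delta/2)$ has direction of norm less than $\delta/2$, so it continues to $\D$ with bound $M$. The same is then true of every countable convex combination of scalar slices. This gives (b), and the Cauchy estimates give (c).

Suppose that (b) holds. The scalar slices in $B_\R(X,r)$, taken over all levels, satisfy the hypotheses of Lemma \ref{uniform}. So they all continue to one lens $L_\theta$ with one bound $M$. Every bounded functional on $\M(R_2)_n$ is a linear combination of states. By Theorem \ref{cross} with $N=1$, the slices themselves continue to $L_\theta$. Since $\norm T\le2\sup_\phi|\phi(T)|$, where $\phi$ ranges over the states, they are bounded there by $2M$. Lemma \ref{level}, applied at each level of the ball, and Lemma \ref{balls} now extend $f$ to a complex ball about $X$ with bound $2M$. This is (a).

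Suppose that (c) holds. The same two lemmas extend $f$ to a complex ball about $X$, analytically at each level. On this ball we have the homogeneous expansion $\tilde f(X^{\oplus m}+Z)=\sum_jh_j(Z)$. By hypothesis, $h_j$ is bounded by $C^{j+1}$ on positive contractions. Lemma \ref{homog} gives $\norm{h_j(Z)}\le C(12C\norm Z)^j$ at every level, and (a) follows.
\end{proof}

\begin{corollary}\label{sovereign}
Every function in a sovereign class is real analytic. This remains true if the axioms of local boundedness, measurability, localization and convolution, and parts {\rm(1)}, {\rm(3)} and {\rm(5)} of the control axiom, are deleted from the definition in \cite[Section 3]{PTD}.
\end{corollary}

\begin{proof}
The axioms for the domains provide a ball $B_\R(X,r)\subseteq G$, and one-variable knowledge continues each slice to $L_{\pi/2}$. Let $H\ge0$ have norm $r/2$. Parts (2) and (4) of the control axiom bound every Taylor coefficient of $f(X^{\oplus m}+tH)$ by a number $\gamma(X,f)e(r)$ which does not depend on $m$ or $H$. After rescaling $H$, this is condition (c).
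\end{proof}

Condition (b) lifts one variable theorems without reference to their proofs.

\begin{corollary}\label{lift}
Let $\mathcal C$ be a convex set of functions on $(-1,1)$ which is closed under uniform limits, and suppose that every member of $\mathcal C$ is real analytic at $0$. If a free function is bounded on $B_\R(X,r)$ and its scalar slices there lie in $\mathcal C$, then it is real analytic at $X$.
\end{corollary}

\begin{proof}
A countable convex combination of uniformly bounded functions is a uniform limit of finite convex combinations.
\end{proof}

When infinite dimensional levels are admitted, as in \cite{DK, Palfia2, Pkoan}, direct sums provide both the bound and the convex combinations. The result is a real Hartogs theorem with no side conditions.

\begin{corollary}\label{hartogs}
Suppose that $f$ assigns an operator $f(X)\in\BB(\HH)$ to each $d$-tuple $X$ of self-adjoint strict contractions on each separable Hilbert space $\HH$, respecting unitary equivalence and finite direct sums. Suppose that $t\mapsto\ip{f(X+tH)v}{v}$ is real analytic at $0$ for every $X$, every $H\ge0$ and every $v$. Then for each $r<1$ there are $\kappa,M>0$, independent of $\HH$, such that $f$ extends holomorphically to
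\[
\{X+iY:\norm X+\norm Y/\kappa<r\}
\]
and is bounded there by $M$.
\end{corollary}

\begin{proof}
If $\norm{X_j}\le r$ for a sequence of tuples $X_j$, then splitting off one summand at a time shows that $f(\bigoplus X_j)=\bigoplus f(X_j)$. Since this operator is bounded for every such sequence, $f$ is bounded on the ball of radius $r$. Let $\FF$ consist of the slices in that ball composed with vector states. A countable convex combination of members of $\FF$ has the form
\[
\sum_jc_j\ip{f(X_j+tH_j)v_j}{v_j}=\ip{f\big(\textstyle\bigoplus X_j+t\bigoplus H_j\big)v}{v},
\]
where $v=\bigoplus\sqrt{c_j}v_j$. So it is real analytic at $0$, and Lemma \ref{uniform} applies. By polarization, the slices continue to a common lens as uniformly bounded operator-valued functions. Now apply Lemmas \ref{level} and \ref{balls} at level one, with $R_1$ the self-adjoint part of $\BB(\HH)^d$.
\end{proof}

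For functions on matrices alone, one-variable knowledge and boundedness do not imply real analyticity, so the coefficient bound in (c) cannot be omitted. The example below uses polynomial identities to hide growth at high levels, as in \cite{Pentire}. The additional feature here is boundedness on real balls. For a word $w$ in the letters $x_1,\dots,x_d$, we write $|w|$ for its length, $w^*$ for its reversal, and $Z^w$ for the corresponding product.

\begin{proposition}\label{nocontrol}
There is a free function on $\SA(\R^2)$ which is entire at each level and bounded on every real ball, but is not real analytic at $0$.
\end{proposition}

\begin{proof}
Let $q_n$ be a multiple of the standard polynomial of degree $2n$ evaluated at $x_2x_1,x_2x_1^2,\dots,x_2x_1^{2n}$. It is nonzero and homogeneous of degree $d_n=2n^2+3n$, and it vanishes on matrices of size at most $n$ by the Amitsur--Levitzki theorem \cite{AL}. Choose the multiple so that the coefficients are real and their absolute values sum to $n^{-d_n}$. For real numbers $N_n$, put
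\[
f(Z)=\sum_nq_n(Z^*)^*\cos(N_nZ_1)\,q_n(Z).
\]
The sum is finite at each level. On $B_\R(0,r)$, it is bounded by $\sum_n(r/n)^{2d_n}<\infty$.

Let $c_w$ be the coefficient of $w$ in the power series of $f$. Choose a word $u_n$ with coefficient $a_n\ne0$ in $q_n$, and put $w_n=u_n^*x_1^2u_n$. The $n$-th summand contributes $-a_n^2N_n^2/2$ to $c_{w_n}$. Later summands contain only longer words. So the $N_n$ can be chosen recursively to make $|c_{w_n}|\ge n^{|w_n|}$.

Suppose that $f$ were bounded by $M$ on $B_\C(0,\delta)$. Given a word $w=x_{i_1}\cdots x_{i_q}$, let $Z_i=\frac\delta2\sum_{j:i_j=i}E_{j-1,j}$, where the $E_{j,l}$, $0\le j,l\le q$, are matrix units. The $(0,q)$ entry of $f(Z)$ is $(\delta/2)^qc_w$. Thus $|c_w|\le M(2/\delta)^{|w|}$ for all $w$, which is a contradiction.
\end{proof}

\section{Realizations and the higher order Kraus theorem}\label{sec:real}

We call a free function $f:G\to\SA(R_2)$ \dfn{$k$-tone} if the $k$-th divided differences of all its slices are positive semidefinite. Matrix monotone functions are $1$-tone, and locally bounded matrix convex functions are $2$-tone.

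\begin{lemma}\label{tone}
Every scalar slice of a $k$-tone free function is matrix $k$-tone. Consequently, every slice continues to $L_\pi$.
\end{lemma}

\begin{proof}
Let $g(t)=\phi(f(X+tH))$. If $T$ is Hermitian with spectrum in $(-1,1)$, then diagonalizing $T$ shows that $I\otimes X+T\otimes H\in G$ and
\[
g(T)=(\mathrm{id}\otimes\phi)f(I\otimes X+T\otimes H).
\]
If $T\le T'$, then $(T'-T)\otimes H\ge0$. Since $\mathrm{id}\otimes\phi$ is positive, $g$ is matrix $k$-tone. Now apply Theorems \ref{fhr} and \ref{cross}.
\end{proof}

For the rest of this section, $R_1=\R^d$, $R_2\subseteq\BB(\KK)$, and $\nu=\lfloor k/2\rfloor$. Tensor signs between coefficients and variables are omitted.

Let $f$ be $k$-tone on $B_\R(0,r)$. We make no boundedness assumption. By Theorem \ref{main}, $f$ extends to $B_\C(0,\rho)$, where $\rho=r/\sqrt2$. The extension is analytic at each level and respects direct sums and similarities. By \cite[Chapters 6 and 7]{KVV}, its homogeneous expansion at each level of this ball therefore has the form
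\[
f(Z)=\sum_j\sum_{|w|=j}c_wZ^w,
\]
with coefficients $c_w\in\BB(\KK)$ independent of the level. Since $f$ is self-adjoint on real points, $c_{w^*}=c_w^*$. We write $c(\cdot)$ for the linear extension of $w\mapsto c_w$ to polynomials.

We follow the method of \cite{PTDpick} and \cite[Section 4]{PTD}: prove that a Hankel form is positive, and then bound the shifts by a spectral radius argument. The two lemmas below do this for every $k$, using only convergence at each level.

\subsection{The coefficients}

\begin{lemma}\label{hankel}
Let $\alpha,\beta$ range over the words of length at least $\nu$. If $k$ is even, then $[c_{\beta^*\alpha}]_{\beta,\alpha}\ge0$. If $k$ is odd, then $[c_{\beta^*x_i\alpha}]_{\beta,\alpha}\ge0$ for each $i$.
\end{lemma}

\begin{proof}
Fix vectors $\xi_\alpha\in\KK$ for $\nu\le|\alpha|\le N$, and fix $b_1,\dots,b_d>0$. Consider the tree whose vertices are the words of length at most $N$, in which $w$ is joined to $wx_i$ by an edge labeled $i$. Its root is the empty word. We define matrices on the Hilbert space with orthonormal basis $(e_w)$.

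Let $X_i$ be the adjacency matrix of the edges $\{w,wx_i\}$ with $|w|\ge\nu$, and let $J_i$ be that of the edges $\{w,wx_i\}$ with $|w|<\nu$. Let $\Delta_i$ be a diagonal matrix supported on $|w|\le\nu$. Give it the entry $b_i$ at the root, and take its other entries on $|w|\le\nu$ so large that $J_i+\Delta_i\ge0$. Call $\nu-|w|$ the height of $w$. For $s>0$, let $D_s$ multiply $e_w$ by $s^{\nu-|w|}$, and put
\[
H_i=D_s(J_i+\Delta_i)D_s\ge0.
\]

For small $\ep>0$, put $\eta=\sum_\alpha\ep^{\nu-|\alpha|}e_\alpha\otimes\xi_\alpha$. Since $f$ is $k$-tone, the coefficient of $t^k$ in $\ip{f(\ep X+tH)\eta}{\eta}$ is nonnegative. This coefficient is a sum over walks from a vertex $\alpha$ to a vertex $\beta$. Each walk has exactly $k$ steps taken from $H$, possibly including loops, and some number $q$ of steps taken from $X$. It carries the factor $\ep^{q-(|\alpha|-\nu)-(|\beta|-\nu)}$.

At least $|\alpha|-\nu$ steps precede the first $H$-step, and at least $|\beta|-\nu$ follow the last. So the exponent of $\ep$ is nonnegative, and for fixed $s$ the sum is a convergent power series in $\ep$. Let $\ep\to0$. The walks which remain go directly from $\alpha$ to height $0$, take $k$ consecutive $H$-steps, and then go directly from height $0$ to $\beta$.

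Let $0=v_0,v_1,\dots,v_k=0$ be the heights during the $H$-steps. Such a walk carries the factor $s^{2\sum v_j}$, and $v_j\le\min(j,k-j)$. Divide by the largest possible power of $s$ and let $s\to\infty$. Only walks with $v_j=\min(j,k-j)$ for all $j$ remain.

If $k$ is even, there is one such walk for each pair $\alpha,\beta$. It goes directly to the root and back out, and its word is $\beta^*\alpha$. If $k$ is odd, the walk also takes one loop at the root, with some label $i$ and weight $b_i$, and its word is $\beta^*x_i\alpha$. In the two cases, we obtain
\[
\sum_{\alpha,\beta}\ip{c_{\beta^*\alpha}\xi_\alpha}{\xi_\beta}\ge0,
\qquad
\sum_ib_i\sum_{\alpha,\beta}\ip{c_{\beta^*x_i\alpha}\xi_\alpha}{\xi_\beta}\ge0.
\]
The positive numbers $b_i$ are arbitrary, so the lemma follows.
\end{proof}

\begin{lemma}\label{growth}
Let $y=\sum a_ix_i$, where $|a_i|\le1$. For all words $\alpha,\beta$,
\[
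\limsup_{n\to\infty}\norm{c(\beta^*y^n\alpha)}^{1/n}\le1/\rho.
\]
\end{lemma}

\begin{proof}
Write $\beta^*\alpha=x_{i_1}\cdots x_{i_q}$ and $b=|\beta|$. Using matrix units indexed by $0,\dots,q$, put
\[
Z_i=\ep\sum_{j:i_j=i}E_{j-1,j}+za_iE_{b,b}.
\]
Then $Z\in B_\C(0,\rho)$ for $|z|<\rho-\ep$. The $(0,q)$ entry of $f(Z)$ is $\ep^q\sum_nc(\beta^*y^n\alpha)z^n$, so this series has radius of convergence at least $\rho-\ep$. Let $\ep\to0$.
\end{proof}

\subsection{The realization}

For $k=1$ and $k=2$, the following theorem gives the realizations of \cite{PTDpick, PTD} and the butterfly form of \cite{HMV}. For $d=1$, it corresponds to the integral representations of \cite{FHR}. To our knowledge, it is new for $k\ge3$ and $d\ge2$.

\begin{theorem}[A noncommutative L\"owner--Kraus theorem of order $k$]\label{realization}
Let $f$ be an $\SA(R_2)$-valued free function on a ball about $0$ in $\SA(\R^d)$. Then $f$ is $k$-tone on some ball about $0$ if and only if, on some ball about $0$,
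\[
f(Z)=p(Z)+\Lambda(Z^*)^*\,\Phi(Z)\,\Lambda(Z),\qquad \Lambda(Z)=\sum_{|u|=\nu}Q_uZ^u.
\]
Here $p$ is a self-adjoint polynomial of degree less than $k$, the $Q_u$ are bounded operators from $\KK$ to a Hilbert space $\HH$, and $\Phi$ is as follows.
\begin{enumerate}[\rm(1)]
\item If $k$ is even, $\Phi(Z)=(I-\Gamma(Z))^{-1}$, where $\Gamma(Z)=\sum T_iZ_i$ and the $T_i\in\BB(\HH)$ are self-adjoint.
\item If $k$ is odd, $\Phi(Z)=P(Z)(I-AP(Z))^{-1}$, where $P(Z)=\sum P_iZ_i$, the operator $A\in\BB(\HH)$ is self-adjoint, $P_i\ge0$ and $\sum P_i=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $f$ is $k$-tone, and let $p$ be the part of its series of degree less than $k$. Let $\mathcal P$ be the span of the tensors $\alpha\otimes\xi$ with $|\alpha|\ge\nu$ and $\xi\in\KK$. Put $y=\sum x_i$, and define
\[
\ip{\alpha\otimes\xi}{\beta\otimes\eta}=
\begin{cases}
\ip{c(\beta^*\alpha)\xi}{\eta},&k\text{ even},\\
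\ip{c(\beta^*y\alpha)\xi}{\eta},&k\text{ odd}.
\end{cases}
\]
This form is positive semidefinite by Lemma \ref{hankel}. Let $\HH$ be the associated Hilbert space, and put $Q_u\xi=u\otimes\xi$. Each $Q_u$ is bounded.

For $k$ even, let $T_i$ be left multiplication by $x_i$. For $k$ odd, let $A$ be left multiplication by $y$. Each of these operators $S$ is symmetric on $\mathcal P$, and Lemma \ref{growth} gives $\limsup\norm{S^nh}^{1/n}\le1/\rho$ for $h\in\mathcal P$. Iterating $\norm{Sh}^2\le\norm{S^2h}\norm h$ gives
\[
\norm{Sh}\le\Vert S^{2^j}h\Vert^{2^{-j}}\norm h^{1-2^{-j}}.
\]
Hence $\norm{Sh}\le\norm h/\rho$, and $S$ defines a bounded self-adjoint operator on $\HH$.

If $k$ is even, every word of length at least $k$ is uniquely $u^*\gamma v$ with $|u|=|v|=\nu$, and
\[
c_{u^*\gamma v}=Q_u^*T^\gamma Q_v.
\]
Summing the geometric series gives (1).

If $k$ is odd, the forms $\ip{c(\beta^*x_i\alpha)\xi}{\eta}$ are positive and add up to the inner product. So they are represented by operators $P_i\ge0$ with $\sum P_i=I$. We have
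\[
\ip{AP_i(\alpha\otimes\xi)}{\beta\otimes\eta}=\ip{c(\beta^*yx_i\alpha)\xi}{\eta}=\ip{x_i\alpha\otimes\xi}{\beta\otimes\eta}.
\]
Thus $AP_i$ is left multiplication by $x_i$. Every word of length at least $k$ is uniquely $u^*x_i\gamma v$ with $|u|=|v|=\nu$, and
\[
c_{u^*x_i\gamma v}=Q_u^*P_i(AP)^\gamma Q_v,
\]
where $AP=(AP_1,\dots,AP_d)$. Summing gives (2).

For the converse, it suffices to show that the coefficient of $t^k$ in $f(X+tH)$ is positive for all small self-adjoint $X$ and all $H\ge0$. The polynomial $p$ does not contribute. Write $\Lambda(X+tH)=\sum_{j=0}^\nu\Lambda_jt^j$.

In case (1), put $S=(I-\Gamma(X))^{-1}>0$. The coefficient of $t^n$ in $\Phi(X+tH)$ is $S(\Gamma(H)S)^n$. So the required coefficient is
\[
\sum_{j,l}\Lambda_l^*S(\Gamma(H)S)^{2\nu-j-l}\Lambda_j=V^*SV\ge0,
\qquad V=\sum_j(\Gamma(H)S)^{\nu-j}\Lambda_j.
\]

In case (2), put $S=(I-AP(X))^{-1}$, $K=P(H)\ge0$ and $B=SA$. Note that $B=AS^*$ is self-adjoint. The resolvent identity gives
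\[
\Phi(X+tH)-\Phi(X)=tS^*K(I-tBK)^{-1}S.
\]
So the required coefficient is
\[
\sum_{j,l}\Lambda_l^*S^*K(BK)^{2\nu-j-l}S\Lambda_j=V^*KV\ge0,
\qquad V=\sum_j(BK)^{\nu-j}S\Lambda_j.\qedhere
\]
\end{proof}

\section{Continuation theorems of every order}\label{sec:cont}

Define the \dfn{tube} $T(G)=\{Z:\re Z\in G\}$ and the \dfn{upper half plane} $\Pi(R_1)=\{Z:\im Z>0\}$, where the inequality is strict. The next theorem extends the continuations of \cite[Section 5]{PTD} to all $k$. It assumes neither that $f$ is locally bounded nor that $G$ is convex.

\begin{theorem}\label{global}
Let $G\subseteq\SA(R_1)$ be a free domain which contains a real ball about each of its points, and let $f:G\to\SA(R_2)$ be $k$-tone.
\begin{enumerate}[\rm(1)]
\item If $R_1$ is finite dimensional, then $f$ is real analytic at every point.
\item If $k$ is even, then $f$ continues to $T(G)$, analytically at each level.
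\item If $k$ is odd, then the germ of $f$ at any point of $G_n$ continues analytically to $\Pi(R_1)_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $X\in G_n$. Let $V\subseteq\SA(R_1)_n$ be a finite dimensional subspace containing $1$ and $X$, with a basis of positive elements $E_1,\dots,E_d$. The free function
\[
g(Y_1,\dots,Y_d)=f\Big(I\otimes X+\sum Y_j\otimes E_j\Big)
\]
is $k$-tone on a ball about $0$ in $\SA(\R^d)$, with values over the operator system $\SA(R_2)_n$. So it has a realization as in Theorem \ref{realization}. The continuations of $g$ at level one used below take values in $\M(R_2)_n$, by the identity theorem.

For (1), take $V=\SA(R_1)_n$. The realization is bounded on a complex ball about $0$. Since $V$ is finite dimensional, the coordinate functionals of the basis are completely bounded. So the image of that ball contains a complex ball about $X$.

For (2), note that $\re(I-\Gamma(z))\ge\frac12$ whenever $\re z$ is small. Thus $f$ continues holomorphically to a convex tube in $V+iV$ over a neighborhood of $X$. As in Lemma \ref{level}, define the extension at $X+iY$ by continuing $t\mapsto f(X+tY)$ along $[0,i]$. This does not depend on $V$ and agrees with the continuation just obtained. Hence it is holomorphic on finite dimensional subspaces.

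For (3), let $Z\in\Pi(R_1)_n$, and take $V$ to contain $\re Z$ and $\im Z$. Since $\im Z$ is an interior point of the positive cone of $V$, the $E_j$ can be chosen so that $Z=X+\sum z_jE_j$ with every $\im z_j>0$. For all $z$ in the upper polyhalfplane, $\im P(z)\ge\min_j\im z_j>0$. Hence $P(z)$ and $P(z)^{-1}-A$ are invertible, and so is
\[
I-AP(z)=(P(z)^{-1}-A)P(z).
\]
The realization is therefore holomorphic on the union of this polyhalfplane and a polydisk about $0$, which is starlike about $0$. Define the extension at $Z$ by continuing $s\mapsto\tilde f(X+s(Z-X))$ from $s=0$ along $[0,1]$. This does not depend on $V$ or the basis, and it agrees with the realization near $Z$ in $V+iV$.
\end{proof}

Finally, we impose conditions on one group of variables at a time. Let $R_1=R^1\oplus\dots\oplus R^N$. We say that $f$ is \dfn{$k$-tone in the $j$-th variable} if the slices whose direction lies in $\SA(R^j)$ have positive $k$-th divided differences. Such conditions do not directly give one-variable knowledge in the other positive directions.

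\begin{theorem}\label{separate}
Let $f$ be an $\SA(R_2)$-valued free function which is bounded on $B_\R(X_0,r)$. Suppose that, for each $j$, it is $k_j$-tone in the $j$-th variable for some $k_j$. Then $f$ is real analytic at $X_0$. In particular, a bounded free function which is matrix convex, concave or monotone in each variable separately is jointly real analytic.
\end{theorem}

\begin{proof}
Let $\FF_j$ be the family of scalar slices in the ball whose direction lies in $\SA(R^j)$. By the proof of Lemma \ref{tone}, its members are matrix $k_j$-tone. So are their countable convex combinations, which are therefore real analytic by Theorem \ref{fhr}. Lemma \ref{uniform} gives $\theta$ and $M$ such that every slice in one of these directions continues to $L_\theta$ with bound $2M$. The same argument applies if it is $-f$ which is $k_j$-tone in the $j$-th variable, which covers concavity.

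Now take any slice $f(X+tH)$ in the ball, and write $H=\sum H_j$ with $0\le H_j\in\SA(R^j)$. For $t_j\in[-1,1]$, the point $X+\sum t_jH_j$ lies between $X-H$ and $X+H$. It is therefore in the ball, which is an order interval at each level. Apply Theorem \ref{cross} to $f(X+\sum t_jH_j)$ and restrict to the diagonal. This continues the slice to $L_{\theta/N}$ with bound $2M$. Lemmas \ref{level} and \ref{balls} then give a bounded continuation of $f$ to a complex ball about $X_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. A. Amitsur and J. Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. 1 (1950), 449--463.

\bibitem{Bernstein} S. Bernstein, \emph{Sur l'ordre de la meilleure approximation des fonctions continues par des polyn\^omes de degr\'e donn\'e}, M\'em. Acad. Roy. Belgique, 1912.

\bibitem{DK} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet theory}, arXiv:1905.08436.

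\bibitem{FHR} U. Franz, F. Hiai and \'E. Ricard, \emph{Higher order extension of L\"owner's theory: operator $k$-tone functions}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1105.3881.

\bibitem{HMV} J. W. Helton, S. McCullough and V. Vinnikov, \emph{Noncommutative convexity arises from linear matrix inequalities}, J. Funct. Anal. 240 (2006), 105--191.

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Separately Analytic Functions}, EMS Tracts in Mathematics 16, European Mathematical Society, 2011.

\bibitem{JKMMP} M. Jury, I. Klep, M. E. Mancuso, S. McCullough and J. E. Pascoe, \emph{Noncommutative partially convex rational functions}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, Mathematical Surveys and Monographs 199, American Mathematical Society, 2014.

\bibitem{Kraus} F. Kraus, \emph{\"Uber konvexe Matrixfunktionen}, Math. Z. 41 (1936), 18--42.

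\bibitem{Lowner} K. L\"owner, \emph{\"Uber monotone Matrixfunktionen}, Math. Z. 38 (1934), 177--216.

\bibitem{Palfia1} M. P\'alfia, \emph{L\"owner's theorem in several variables}, arXiv:1405.5076.

\bibitem{Palfia2} M. P\'alfia, \emph{Analytic lifts of operator concave functions}, arXiv:2009.12515.

\bibitem{Pwedge} J. E. Pascoe, \emph{The wedge-of-the-edge theorem: edge-of-the-wedge type phenomenon within the common real boundary}, arXiv:1709.05986.

\bibitem{Popsys} J. E. Pascoe, \emph{The noncommutative L\"owner theorem for matrix monotone functions over operator systems}, Linear Algebra Appl. 541 (2018), 54--59.

\bibitem{Pentire} J. E. Pascoe, \emph{An entire free holomorphic function which is unbounded on the row ball}, arXiv:1908.06753.

\bibitem{Pkoan} J. E. Pascoe, \emph{Mathematical koans and Cartan convexity: $\Gamma$-convex hulls and butterfly realizations}, arXiv:2609.02714.

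\bibitem{PTDpick} J. E. Pascoe and R. Tully-Doyle, \emph{Free Pick functions: representations, asymptotic behavior and matrix monotonicity in several noncommuting variables}, arXiv:1309.1791.

\bibitem{PTD} J. E. Pascoe and R. Tully-Doyle, \emph{The royal road to automatic noncommutative real analyticity, monotonicity, and convexity}, arXiv:1907.05875.

\bibitem{PTDregal} J. E. Pascoe and R. Tully-Doyle, \emph{Automatic real analyticity and a regal proof of a commutative multivariate L\"owner theorem}, Proc. Amer. Math. Soc. 149 (2021), 2019--2024.

\bibitem{Siciak} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22 (1969), 145--171.

\end{thebibliography}

\end{document}
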